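# Structural Causal Models for Extremes: Tail Limits and Sharp Conditions for Causal Discovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extremal structural causal models (eSCMs), due to Bai, Fang and Wang, describe causal relations among extremes through the exponent measure. We sharpen both their representation theory and their theory of causal discovery. An exponent measure is the tail limit of a structural causal model on a given graph if and only if every set of jointly extreme variables has a common ancestor. For eSCMs with nonzero activations and parent effects, the ancestor matrix is a triangular factor of a matrix of bivariate tail coefficients. This yields a rank-based estimator of all ancestral relations, which needs no second-order condition in asymptotically homogeneous models with independent noise. For dependent noise, we determine exactly which rate conditions permit consistent discovery by any method. Finally, under a power rate of convergence and Hölder continuous mechanisms, we recover the graph itself whenever it is identifiable, and we show that neither condition can be dropped.

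## 1. Introduction

A structural causal model (SCM) on a directed acyclic graph (DAG) $\mathcal G$ with nodes $V=\{1,\dots,d\}$ is a system
$$X_v=g_v(\mathbf X_{\mathrm{pa}(v)},e_v),\qquad v\in V,\tag{1}$$
with independent noise variables $e_v$. When the variables are heavy-tailed, their largest values can reveal the direction of causation. This was first developed for max-linear [9] and sum-linear [10] models. Models formulated directly in the tail limit were proposed in [6] and [2].

Bai, Fang and Wang [2] prove that the laws of their eSCMs are exactly the exponent measures with the extremal causal Markov property, and that certain asymptotically homogeneous SCMs converge to eSCMs. They also show that nonzero activations and nonzero parent effects identify the ancestral relations. Their consistency theorem needs more and delivers less. It assumes a gap in the angular support, a second-order condition with parameter $\rho$, and $k=o(n^{\rho/(1/2+\rho)})$ extremes out of $n$ observations. It returns only a causal order.

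Later work has strengthened the conclusion for particular models. Routh [14], building on [15], consistently recovers all ancestral relations when the noise is i.i.d. and the structural functions are deterministic, monotone and exactly homogeneous. His method rests on an almost sure lower bound for the ratio of effect to cause, which random mechanisms need not satisfy. Bücher and Krali [4] construct confidence graphs for the ancestral relations of sum-linear and max-linear models. Recovery of individual edges has been studied for Hüsler–Reiss models [6] and through scores based on max-linear envelopes [11].

In this work, we ask which of these restrictions are needed. We obtain four answers.

1. **Tail limits.** We characterize the exponent measures of SCMs on $\mathcal G$ with no assumption on the structural functions (Theorem 2.1). Every eSCM law occurs, and we determine the DAGs for which no other law does.
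2. **Ancestral relations.** One estimator recovers all ancestral relations without the support gap, for every $k\to\infty$ with $k/n\to0$ (Theorem 3.2). It covers the class of [14], as well as random, nonmonotone and only asymptotically homogeneous mechanisms with dependent noise. Under the hypotheses of [2], it returns a causal order over the same full range of $k$.
3. **An exact threshold.** A family of rate conditions on the tail dependence of the noise permits consistent discovery if and only if one single rate dominates it (Theorem 3.3).
4. **Edges.** We recover the DAG whenever it is identifiable, without faithfulness or a parametric model (Theorem 3.4). The two regularity conditions used cannot be deleted (Theorem 3.5).

Section 2 treats tail limits and identifiability. Section 3 contains the estimators and the impossibility results, and Section 4 is a summary. The proofs are collected in the Appendix.

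## 2. Extremal structural causal models

We write $\mathrm{pa}(v)$, $\mathrm{an}(v)$ and $\mathrm{nd}(v)$ for the parents, ancestors and non-descendants of $v$. The sets $\mathrm{An}(v)$ and $\mathrm{De}(v)$ of ancestors and descendants include $v$ itself. The norm $\|\cdot\|$ is the maximum norm, and $\mathbf 1_u$ is the $u$th unit vector.

### 2.1. Background

An *exponent measure* is a measure $\Lambda$ on $[0,\infty)^V\setminus\{\mathbf 0\}$ with $\Lambda(c\,\cdot)=c^{-\alpha}\Lambda(\cdot)$ for $c>0$ and $s_v:=\Lambda(y_v>1)\in(0,\infty)$. A nonnegative vector $\mathbf X$ is *regularly varying* with exponent measure $\Lambda$ if
$$t\,\mathsf P(\mathbf X/b(t)\in\cdot)\to\Lambda\quad\text{vaguely as }t\to\infty,$$
where $b$ is regularly varying with index $1/\alpha>0$. Throughout, $\mathbf X$ has continuous marginal distribution functions $F_v$, and $U_v=1-F_v(X_v)$.

Let $\boldsymbol\eta$ have the infinite law on the coordinate axes that gives mass $x^{-\alpha}$ to each set $\{\eta_v>x\}$. Let $\boldsymbol\theta$ consist of i.i.d. uniform variables on $[0,1]$, and let $\mu$ be the product of the two laws. An *eSCM* on $\mathcal G$ is a system
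$$Y_v=a_v\eta_v+h_v(\mathbf Y_{\mathrm{pa}(v)},\theta_v),\qquad v\in V,\tag{2}$$
where $a_v\ge0$, the function $h_v\ge0$ is measurable, and $h_v(c\mathbf y,\theta)=c\,h_v(\mathbf y,\theta)$ for $c\ge0$. Its *law* is $\mu(\mathbf Y\in\cdot)$ restricted to $\mathbf y\neq\mathbf 0$, and is required to be an exponent measure.

By [2, Theorems 2.9 and 2.10], $\Lambda$ is such a law if and only if
$$\{v\}\perp\mathrm{nd}(v)\setminus\mathrm{pa}(v)\mid\mathrm{pa}(v)\qquad\text{for every }v,$$
in the sense of extremal conditional independence [7].

Let $K_v(\mathbf y)$ denote the law of $h_v(\mathbf y_{\mathrm{pa}(v)},\theta_v)$. Two facts follow directly from (2).

- **(F1)** On $\{\eta_w>0\}$, the vector $\mathbf Y$ vanishes outside $\mathrm{De}(w)$.
- **(F2)** On $\{\mathbf y_{\mathrm{an}(v)}\ne\mathbf 0\}$, the kernel $K_v$ is the conditional law of $y_v$ given $\mathbf y_{\mathrm{an}(v)}$ under $\Lambda$.

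The following assumptions are those of [2].

**Assumption 1** (Nonzero activation). $a_v>0$ for all $v$.

**Assumption 2** (Nonzero parent effect). For all $v$, $h_v(\mathbf Y_{\mathrm{pa}(v)},\theta_v)>0$ holds $\mu$-a.e. on $\{\mathbf Y_{\mathrm{pa}(v)}\ne\mathbf 0\}$.

**Assumption 3** (Support gap). For $u\in\mathrm{an}(v)$, there is $c_{uv}>0$ with $Y_v\ge c_{uv}Y_u$ $\mu$-a.e.

Assumption 3 implies Assumption 2. Neither of the first two can be omitted if direction is to be identified. Indeed, take $Y_1=\eta_1$. The choice $Y_2=Y_1$ satisfies only Assumption 2, the choice $Y_2=Y_1\mathbf 1_{\{\theta_2\le1/2\}}+2^{-1/\alpha}\eta_2$ satisfies only Assumption 1, and both laws are symmetric.

The two summands in (2) are never both nonzero. Hence $(Y_v^\alpha/s_v)_{v\in V}$ is again an eSCM on $\mathcal G$, now with $\alpha=1$ and $s_v=1$. We call this the *standard scale*. Its law is the exponent measure of $(1/U_v)_{v\in V}$ with $b(t)=t$.

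### 2.2. Tail limits of probabilistic SCMs

The limit theorem of [2] assumes asymptotic homogeneity and a moment bound. Without any such hypothesis, the possible limits are as follows.

**Theorem 2.1.** *For an exponent measure $\Lambda$ and a DAG $\mathcal G$, the following are equivalent.*

*(a) $\Lambda$ is the exponent measure of a regularly varying SCM (1) on $\mathcal G$.*

*(b) Every nonempty $S\subset V$ with $\Lambda(y_v>0\text{ for all }v\in S)>0$ satisfies $\bigcap_{v\in S}\mathrm{An}(v)\ne\emptyset$.*

*In (a), one may take $b(t)=t^{1/\alpha}$, Euclidean noise vectors and infinitely differentiable $g_v$.*

This is an extremal counterpart of the common ancestor principle of Steudel and Ay [16]. The necessity of (b) comes from Finner's inequality [8], which was applied to causal networks in [12].

**Corollary 2.2.** *Every eSCM law on $\mathcal G$ is the exponent measure of an SCM on $\mathcal G$. The converse holds if and only if any two distinct nodes $u,v$ with $\mathrm{An}(u)\cap\mathrm{An}(v)\neq\emptyset$ are adjacent.*

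Thus the Markov property can be lost in the tail already for the chain $1\to2\to3$. The reason is that a variable that is not extreme can still transmit information.

### 2.3. Identifiability

Define
$$\omega_{uv}=\frac{\Lambda(y_u>1,\,y_v>0)}{s_u},\qquad \lambda_{uw}=\frac{\mu(Y_u>1,\,\eta_w>0)}{s_u},\qquad z_{wv}=\mathbf 1_{\{w\in\mathrm{An}(v)\}},$$
and let $\Omega$, $L$ and $Z$ be the corresponding matrices. They do not change on passing to the standard scale.

**Proposition 2.3.** *Under Assumptions 1 and 2, $\Omega=LZ$. In any causal order, $L$ is lower triangular with positive diagonal and $Z$ is upper triangular with unit diagonal. Moreover, $\omega_{uv}=1$ if $u\in\mathrm{An}(v)$, and $\omega_{uv}\le1-\lambda_{uu}$ otherwise.*

The entrywise identity is known for causal tail coefficients in the models of [10, 15]. Our use of it is to read it as an LU factorization in which one factor has entries $0$ and $1$. Deciding whether $\omega_{uv}=1$ would require a vanishing threshold, whereas an estimate of $Z$ can simply be rounded.

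We now turn to edges. Let $\mathfrak G(\Lambda)$ be the set of DAGs on which $\Lambda$ is the law of an eSCM satisfying Assumptions 1 and 2. By Proposition 2.3, they all have the same ancestor sets. Let $\mathcal G^*$ consist of the edges common to all of them. We call $\mathcal G\in\mathfrak G(\Lambda)$ *identifiable* if $\mathcal G=\mathcal G^*$, that is, if it is the unique minimal member of $\mathfrak G(\Lambda)$.

**Proposition 2.4.** *Suppose Assumptions 1 and 2 hold.*

*(a) Let $u\in A:=\mathrm{an}(v)$. Then $u\to v$ belongs to $\mathcal G^*$ if and only if $y_u$ and $y_v$ are conditionally dependent given $\mathbf y_{A\setminus\{u\}}$ under $\Lambda(\,\cdot\mid\|\mathbf y_A\|\ge1)$.*

*(b) Suppose that each $K_v$ is weakly continuous, and that $K_v(\mathbf y)$ has a strictly positive density on $(0,\infty)$ whenever $\mathbf y_{\mathrm{pa}(v)}\neq\mathbf 0$. Then $\mathcal G$ is identifiable.*

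**Example 1.** Assumptions 1–3 do not ensure a unique minimal DAG. Let
$$Y_1=\eta_1,\quad Y_2=Y_1+\eta_2,\quad Y_3=Y_1+Y_2+\eta_3,\quad Y_4=Y_1+Y_3+\eta_4.$$
The law lives on the rays through $(1,1,2,3)$, $(0,1,1,1)$, $(0,0,1,1)$ and $(0,0,0,1)$. On each of them $y_1=\min\{y_2,(y_3-y_2)_+\}$. So the parent set $\{1,3\}$ of node 4 can be replaced by $\{2,3\}$. It cannot be replaced by $\{3\}$, since $y_4/y_3$ differs between the first two rays.

## 3. Learning the causal structure

### 3.1. Estimation of the ancestral relations

Consider $n$ independent copies of $\mathbf X$. Let $R_{iv}$ be the rank of the $i$th observation in coordinate $v$, with rank 1 for the largest. The sequence $k=k_n$ is any *intermediate sequence*, meaning $k\to\infty$ and $t:=n/k\to\infty$.

Fix a function $\ell$ with $\ell(t)\to\infty$ and $\ell(t)\le t^{1/3}$ for large $t$. The default is $\ell=\log$. Put $\hat\omega_{uu}=1$ and
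$$\hat\omega_{uv}=\frac1k\sum_{i:\,R_{iu}\le k}\Big(1-\frac{R_{iv}}{k\,\ell(t)}\Big)_+,\qquad u\ne v.$$
This is a truncated version of the empirical causal tail coefficient of [10]. The first step below is the EASE algorithm of that paper.

**Algorithm 1.**

1. Among the nodes not yet placed, place next a node $v$ minimizing $\max_u\hat\omega_{uv}$, where $u$ ranges over the other nodes not yet placed. Repeat until all nodes are ordered.
2. In this order, compute $\hat\Omega=\hat L\hat Z$ by Gaussian elimination, with $\hat L$ lower triangular and $\hat Z$ unit upper triangular. If a pivot vanishes, set $\hat Z=I$.
3. Return the order and the sets $\widehat{\mathrm{an}}(v)=\{u\ne v:\hat z_{uv}>1/2\}$.

The condition that governs the algorithm is
$$\limsup_{t\to\infty}\,t\,\mathsf P\big(U_u\le1/t,\ U_v\le2\ell(t)/t\big)\le\omega_{uv},\qquad u\ne v.\tag{3}$$
We verify it for the following class.

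**Definition 3.1.** Let $X_v=g_v(\mathbf X_{\mathrm{pa}(v)},\zeta_v,\theta_v)$, where $\boldsymbol\zeta\ge0$ is independent of $\boldsymbol\theta$. Suppose that $t\,\mathsf P(\zeta_v>xb(t))\to x^{-\alpha}$ for $x>0$, and that
$$\chi(t):=\max_{u\ne w}\,t\,\mathsf P\big(\zeta_u>b(t),\,\zeta_w>b(t)\big)\to0.$$
We call $\mathbf X$ an *asymptotically homogeneous SCM* if the following hold.

(i) There are functions $f_v$ with $f_v(\mathbf 0,\theta)=0$ such that $s^{-1}g_v(s\,\mathbf x(s),\theta)\to f_v(\mathbf x,\theta)$ for every $\theta$, whenever $\mathbf x(s)\to\mathbf x$ as $s\to\infty$. Here $\mathbf x$ collects the parent and $\zeta$ arguments.

(ii) $X_v\le C_v(\theta_v)\|(\mathbf X_{\mathrm{pa}(v)},\zeta_v)\|$ a.s. for some finite measurable $C_v$.

(iii) $\mathbf X$ is regularly varying, and its exponent measure is the law of $Y_v=f_v(\mathbf Y_{\mathrm{pa}(v)},\eta_v,\theta_v)$.

The system in (iii) is put in the form (2) by setting $h_v(\mathbf y,\theta)=f_v(\mathbf y,0,\theta)$ and $a_v^\alpha=\mathsf Ef_v(\mathbf 0,1,\theta_v)^\alpha$. This does not change the law of $\mathbf Y$ on any of the sets $\{\eta_w>0,\mathbf Y\ne\mathbf 0\}$; see [2, Remark 2].

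Condition (iii) is automatic if $b(t)$ is a multiple of $t^{1/\alpha}$, $\mathsf EC_v(\theta_v)^\alpha<\infty$, and $\liminf_t t\,\mathsf P(X_v>b(t))>0$ for all $v$ [2, Theorem 2.5]. It also holds for all models of [14], by Lemma 5 there, and those models satisfy Assumptions 1 and 2.

A *rate* is a positive nonincreasing function on $[0,\infty)$ that tends to zero. Independent noise has $\chi(t)=O(1/t)$.

For comparison with [2], we recall its condition $\mathcal{SO}(\rho)$, $\rho>0$, for a pair $(X_u,X_v)$. Let $W=X_u/(X_u+X_v)$, and let $J$ be the smallest closed interval supporting the limit law of $W$ given $X_u+X_v>x$. The condition requires
$$\mathsf P(W\in B,\ X_u+X_v>x)=O\big(\mathsf P(X_u+X_v>x)^{1+\rho}\big)$$
for each Borel set $B$ whose closure is disjoint from $J$.

**Theorem 3.2.** *Let $\mathbf X$ be regularly varying, and let its exponent measure be the law of an eSCM satisfying Assumptions 1 and 2. Let $k$ be any intermediate sequence.*

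*(a) If (3) holds, then with probability tending to one Algorithm 1 returns a causal order and $\widehat{\mathrm{an}}(v)=\mathrm{an}(v)$ for all $v$.*

*(b) Condition (3) holds if $\mathbf X$ is an asymptotically homogeneous SCM with $\chi=O(r)$ for a rate $r$, and $\ell(t)\le r(\sqrt t)^{-1/2}$ for large $t$. In particular, it holds with $\ell=\log$ if the noise is independent, or if $\chi$ is bounded by some negative power of $t$.*

*(c) Suppose instead that Assumption 3 holds and that all pairs satisfy $\mathcal{SO}(\rho)$ for some $\rho>0$. Then, with $\ell=\log$, the returned order is causal with probability tending to one.*

### 3.2. The exact condition on the noise

An estimator is *consistent* over a class if its output is correct with probability tending to one under each law in the class. It may be randomized and may use the whole sample.

For a nonempty family $\mathcal R$ of rates, let $\mathcal P(\mathcal R)$ consist of the asymptotically homogeneous SCMs whose limits satisfy Assumptions 1 and 2 and for which $\chi=O(r)$ for some $r\in\mathcal R$.

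**Theorem 3.3.** *The following are equivalent.*

*(a) There is a rate $r_0$ such that $r=O(r_0)$ for every $r\in\mathcal R$.*

*(b) For some $\ell$, Algorithm 1 consistently estimates a causal order and all ancestor sets over $\mathcal P(\mathcal R)$, for every $d$ and every intermediate sequence.*

*(c) Some estimator of a causal order is consistent over the members of $\mathcal P(\mathcal R)$ that have $d=2$ and satisfy Assumption 3.*

The family of all rates violates (a), because $\sqrt{r_0}\neq O(r_0)$. So regular variation alone does not permit consistent discovery, even for two variables with a support gap. On the other hand, any one prescribed rate suffices, however slow. The proof uses a diagonal argument of the kind familiar from the theory of consistent testing [5].

### 3.3. Estimation of the edges

In this subsection, $\Lambda$ and $K_v$ refer to the standard scale. The constants in the next two assumptions need not be known.

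**Assumption 4** (Power rate). There are $C,\gamma>0$ such that, for all nonempty $I\subset V$, all $t\ge1$ and all $\mathbf x\in(0,1]^I$,
$$\big|t\,\mathsf P(U_v\le x_v/t,\ v\in I)-\Lambda(y_v\ge1/x_v,\ v\in I)\big|\le Ct^{-\gamma}.$$

**Assumption 5** (Hölder mechanisms). There are $C>0$ and $\beta\in(0,1]$ such that, for all $v$, all $1$-Lipschitz $f:[0,\infty)\to[0,1]$ and all $\mathbf y,\mathbf y'\in[0,1]^{\mathrm{pa}(v)}$,
$$\big|\mathsf Ef(h_v(\mathbf y,\theta_v))-\mathsf Ef(h_v(\mathbf y',\theta_v))\big|\le C\|\mathbf y-\mathbf y'\|^\beta.$$

Let $M=\lceil\log\min(k,t)\rceil$. Round values by $[y]=\min(\lfloor My\rfloor/M,M)$, and put $\hat Y_{iv}=[k/R_{iv}]$. Run Algorithm 1 with $\ell=\log$. For $A=\widehat{\mathrm{an}}(v)\neq\emptyset$ and $B\subset A$, define
$$\hat E_v(B)=\int_0^1\min_f\ \frac1k\sum_{i:\,\|\hat{\mathbf Y}_{iA}\|\ge1}\big(e^{-z\hat Y_{iv}}-f(\hat{\mathbf Y}_{iB})\big)^2\,dz.$$
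The minimum is over all $[0,1]$-valued functions and is attained by cell averages. Let $\hat{\mathcal G}$ contain $u\to v$ if and only if $u\in A$ and
$$\hat E_v(A\setminus\{u\})-\hat E_v(A)>1/\log M.$$
Measuring conditional dependence by a gain in regression accuracy is in the spirit of [1].

**Theorem 3.4.** *Let $\mathbf X$ be regularly varying, and let its exponent measure be the law of an eSCM on $\mathcal G$. Under Assumptions 1, 2, 4 and 5, for every intermediate sequence,*
$$\mathsf P\big(\mathcal G^*\subset\hat{\mathcal G}\subset\mathcal G\big)\to1.$$
*In particular, $\hat{\mathcal G}$ is consistent whenever $\mathcal G$ is identifiable.*

**Example 2.** Consider the max-linear eSCM with propagating noise of [2, Example 1], with positive activations. Here $h_v(\mathbf y,\theta_v)=\epsilon_v\max_{u\in\mathrm{pa}(v)}\beta_{uv}y_u$, with $\beta_{uv}>0$ and lognormal $\epsilon_v$. If the DAG has an edge, this model violates Assumption 3, and its law cannot arise in [14], where the limit lives on finitely many rays. It satisfies Assumptions 1, 2 and 5, and its DAG is identifiable by Proposition 2.4(b).

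The last theorem shows that the remaining restrictions are not artifacts of our estimators.

**Theorem 3.5.**

*(a) No estimator of the ancestor sets is consistent under the hypotheses of Theorem 3.2(c).*

*(b) No estimator satisfies the conclusion of Theorem 3.4 if Assumption 4 is deleted, even for asymptotically homogeneous SCMs with independent noise.*

*(c) No estimator satisfies that conclusion if Assumption 5 is weakened to weak continuity of the kernels $K_v$.*

Part (c) transfers to eSCMs the hardness of conditional independence testing established by Sutherland [17]. The oscillation and Baire category argument in its proof is adapted from [17] and [3].

## 4. Summary

The strongest statement one could hope for is that the DAG of an eSCM can be learned under Assumptions 1 and 2 and regular variation alone. This is false: the minimal DAG need not be unique, and even a causal order cannot be estimated consistently in that generality. We have determined exactly which rate conditions on the noise allow all ancestral relations to be learned. We have also recovered the DAG under two regularity conditions, neither of which can be deleted.

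The results are asymptotic, for fixed $d$ and without hidden variables. We give no finite-sample bounds or numerical study, and we do not claim that the power forms in Assumptions 4 and 5 are the weakest possible.

## Appendix: Proofs

### A.1. Proof of Theorem 2.1

*(a) implies (b).* We use Finner's inequality [8] in the following form. Suppose the $e_w$ are independent and each event $D_v$ is determined by $(e_w)_{w\in I_v}$. If $p_v\ge0$ and $\sum_{v:\,w\in I_v}p_v\le1$ for every $w$, then $\mathsf P(\bigcap_vD_v)\le\prod_v\mathsf P(D_v)^{p_v}$.

Suppose $S$ has no common ancestor. Then $|S|\ge2$, and each $w$ belongs to $\mathrm{An}(v)$ for at most $|S|-1$ nodes $v\in S$. Take $I_v=\mathrm{An}(v)$, $p_v=1/(|S|-1)$ and $D_v=\{X_v>\delta b(t)\}$. Since $\mathsf P(D_v)=O(1/t)$,
$$t\,\mathsf P\big(X_v>\delta b(t),\ v\in S\big)=O\big(t^{-1/(|S|-1)}\big)\to0.$$
By the portmanteau theorem, $\Lambda(y_v>\delta,\ v\in S)=0$. Now let $\delta\downarrow0$.

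*(b) implies (a).* Partition the space according to the support $S$ of $\mathbf y$, and assign each part of positive mass to a common ancestor of $S$. This gives $\Lambda=\sum_w\Lambda_w$, where $\Lambda_w$ is homogeneous and concentrated on vectors vanishing outside $\mathrm{De}(w)$.

If $\Lambda_w\ne0$, choose $c_w$ with $\Lambda_w(\|\mathbf y\|>c_w)=1$. Draw a vector from $\Lambda_w$ restricted to this set, and let $\mathbf N_w$ be its coordinatewise integer part. If $\Lambda_w=0$, let $\mathbf N_w=\mathbf 0$. Take these vectors independent. Exponent measures add under independent sums [13, Section 7.3], so $\mathbf X'=\sum_w\mathbf N_w$ has exponent measure $\Lambda$ with $b(t)=t^{1/\alpha}$.

The coordinate $X'_v$ is an integer-valued function $x_v(m)$ of $m=(\mathbf N_w)_{w\in\mathrm{An}(v)}$, which ranges over a countable set $\mathcal M_v$. Exhaust $\mathcal M_v$ by increasing finite sets, the $j$th having probability at least $1-2^{-j}$. Let $j_v(m)$ be the index of the first one containing $m$. Choose disjoint nondegenerate closed intervals $J_v(m)\subset[0,1)$, $m\in\mathcal M_v$, and put
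$$I_v(m)=x_v(m)+j_v(m)+J_v(m).$$
These intervals are disjoint, and only finitely many meet any bounded set.

Let $X_v$ be the point of $I_v(m)$ at relative position $\theta_v$, where $\boldsymbol\theta$ is independent of the $\mathbf N_w$. Then $X_v$ has a density. Since $\mathbf X-\mathbf X'$ has exponentially decaying tails, $\mathbf X$ has exponent measure $\Lambda$.

Finally, set $e_v=(\mathbf N_v,\theta_v)$. The vector $(\mathbf X_{\mathrm{pa}(v)},e_v)$ lies in the compact box
$$\prod_{u\in\mathrm{pa}(v)}I_u(m_{\mathrm{An}(u)})\times\{m_v\}\times[0,1].$$
As $m$ ranges over $\mathcal M_v$, these boxes are disjoint and locally finite. On each of them, $X_v$ is an affine function of $\theta_v$. A smooth partition of unity joins these functions into a smooth $g_v$ satisfying (1). ∎

### A.2. Proof of Corollary 2.2

By (F1), every eSCM law satisfies condition (b) of Theorem 2.1. This proves the first claim.

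Suppose the adjacency condition holds and $\Lambda$ satisfies (b). Fix $v$, and let $B=\mathrm{nd}(v)\setminus\mathrm{pa}(v)$ and $C=\{v\}\cup\mathrm{pa}(v)$. A node of $B$ is not adjacent to $v$. It therefore shares no ancestor with $v$, nor with any node of $C$. So $\Lambda(\mathbf y_B\ne\mathbf 0,\mathbf y_C\ne\mathbf 0)=0$, which is equivalent to $B\perp C$ [7, Proposition 5.1]. Extremal conditional independence is a semigraphoid [7], so weak union gives $\{v\}\perp B\mid\mathrm{pa}(v)$. Hence $\Lambda$ is an eSCM law.

Conversely, let $u$ and $v$ be nonadjacent with a common ancestor, labeled so that $u\in\mathrm{nd}(v)$. An exponent measure charging exactly the axes and the ray through $\mathbf 1_u+\mathbf 1_v$ satisfies (b). In an eSCM, however, $Y_v>0$ and $\mathbf Y_{\mathrm{pa}(v)}=\mathbf 0$ force $\eta_v>0$, and hence $Y_u=0$. So no eSCM on $\mathcal G$ charges that ray. ∎

### A.3. Proof of Proposition 2.3

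On $\{\eta_w>0\}$ we have $Y_w=a_w\eta_w>0$. Applying Assumption 2 along directed paths, and using (F1), we see that the support of $\mathbf Y$ on this set is a.e. equal to $\mathrm{De}(w)$. Splitting $\{Y_u>1,Y_v>0\}$ according to the active node gives
$$\omega_{uv}=\sum_w\lambda_{uw}z_{wv}.$$
Moreover, $\lambda_{uw}=0$ unless $w\in\mathrm{An}(u)$, while $\lambda_{uu}=a_u^\alpha/s_u>0$ and $\sum_w\lambda_{uw}=1$. If $u\in\mathrm{An}(v)$, every nonzero $\lambda_{uw}$ is counted in the sum. Otherwise $\lambda_{uu}$ is omitted. ∎

### A.4. Proof of Proposition 2.4

(a) Put $B=A\setminus\{u\}$. By (F2), conditional independence is equivalent to the existence of a kernel $K'$ with
$$K_v(\mathbf y)=K'(\mathbf y_B)\qquad\text{for $\Lambda$-a.e. }\mathbf y\text{ with }\|\mathbf y_A\|\ge1.\tag{4}$$
If a DAG in $\mathfrak G(\Lambda)$ omits $u\to v$, its kernel at $v$ provides such a $K'$.

Conversely, assume (4). We first show that
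$$\Lambda(y_u>0,\ \mathbf y_B=\mathbf 0)=0.\tag{5}$$
If not, homogeneity and (4) imply that $K_v(c\mathbf 1_u)$ is the same law for Lebesgue-a.e. $c\ge1$. But $K_v(c\mathbf 1_u)$ is the dilation of $K_v(\mathbf 1_u)$ by $c$. It has no mass at zero, because $y_v>0$ a.e. on $\{y_u>0\}$. A probability law on $(0,\infty)$ cannot be invariant under a nontrivial dilation, so (5) holds. In particular, $B\neq\emptyset$.

We now construct a mechanism as in the proof of [2, Theorem 2.10]. Under $\Lambda(\,\cdot\mid\|\mathbf y_B\|\ge1)$, the radius $\|\mathbf y_B\|$ is independent of $(\mathbf y_B,y_v)/\|\mathbf y_B\|$. Choose a measurable $g$ such that $g(\mathbf w,\theta_v)$ has the conditional law of $y_v/\|\mathbf y_B\|$ given $\mathbf y_B/\|\mathbf y_B\|=\mathbf w$. Set
$$h'(\mathbf y_B,\theta)=\|\mathbf y_B\|\,g(\mathbf y_B/\|\mathbf y_B\|,\theta),\qquad h'(\mathbf 0,\theta)=0.$$
On $\{\|\mathbf y_B\|\ge1\}$, both $K'$ and the kernel of $h'$ are versions of the conditional law of $y_v$ given $\mathbf y_B$. Hence the kernel of $h'$ equals $K_v$ a.e. on this set. By homogeneity and (5), they agree a.e. on $\{\mathbf y_A\ne\mathbf 0\}$.

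Replace $\mathrm{pa}(v)$ by $B$ and $h_v$ by $h'$. The graph remains acyclic. On $\{\eta_w>0\}$ with $w\in A$, the conditional law of $Y_v$ given its non-descendants is unchanged. On the other activation events, $Y_v$ itself is unchanged. So the new eSCM has law $\Lambda$.

It retains Assumption 1. It retains Assumption 2 at $v$ because $y_v>0$ a.e. on $\{\mathbf y_B\ne\mathbf 0\}$, and at the other nodes because their mechanisms and the laws of their parents are unchanged. Thus $u\to v\notin\mathcal G^*$.

(b) Suppose an edge $u\to v$ of $\mathcal G$ is omitted by some DAG in $\mathfrak G(\Lambda)$. By (F2), $K_v$ agrees a.e. on $\{\mathbf y_A\ne\mathbf 0\}$ with a kernel not depending on $y_u$.

On $\{\eta_u>0\}$, the vector $\mathbf Y_A$ vanishes outside $F=\mathrm{De}(u)\cap A$. Every node of $F\setminus\{u\}$ has a parent in $F$, so $\mathbf Y_F$ has a strictly positive density on $(0,\infty)^F$. By Fubini's theorem and continuity, $K_v$ does not depend on $y_u$ on the closed face $[0,\infty)^F$. Thus $K_v(c\mathbf 1_u)$ is constant in $c$, which is impossible as in (a). ∎

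### A.5. Proof of Theorem 3.2

We begin with a bound that removes the ranks. Write $U_{iv}$ for the value of $U_v$ in the $i$th observation.

**Lemma A.1.** *For nonempty $I\subset V$, $1\le H\le t$ and $\mathbf x\in(0,H]^I$,*
$$\mathsf E\Big|\tfrac1k\#\{i:R_{iv}\le kx_v,\ v\in I\}-t\,\mathsf P(U_v\le x_v/t,\ v\in I)\Big|\le(d+1)\sqrt{H/k}+d/k.$$

*Proof.* For each $v$, the sets $\{i:R_{iv}\le kx_v\}$ and $\{i:U_{iv}\le x_v/t\}$ are nested. The first has size $\lfloor kx_v\rfloor$, and the size of the second is binomial with mean $kx_v$. Their symmetric difference therefore has expected size at most $\sqrt{kH}+1$. After replacing each rank condition by the corresponding condition on $U_{iv}$, the count is binomial with variance at most $kH$. ∎

We also record when Step 1 succeeds. Suppose
$$\hat\omega_{uv}>\hat\omega_{u'v'}\quad\text{whenever }u\in\mathrm{an}(v)\text{ and }u'\notin\mathrm{An}(v').\tag{6}$$
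At each stage, some unplaced node has no unplaced ancestor. By (6), its score is smaller than that of every node that has one. So the order is causal.

Let $N(c)=k^{-1}\#\{i:R_{iu}\le k,\ R_{iv}\le ck\}$. For fixed $c\geq 1$, Lemma A.1 and regular variation give, on the standard scale,
$$N(c)\xrightarrow{\mathsf P}\Lambda(y_u\ge1,\ y_v\ge1/c).\tag{7}$$
The limit increases to $\omega_{uv}$ as $c\to\infty$.

*Part (a).* Write $\ell=\ell(t)$. For $\ell\ge c$,
$$(1-c/\ell)N(c)\le\hat\omega_{uv}\le N(\ell).$$
The number of $i$ with $U_{iv}\le2\ell/t$ is binomial with mean $2k\ell$. So, with probability tending to one, $R_{iv}\le k\ell$ implies $U_{iv}\le2\ell/t$. Replacing the rank condition at $u$ as in Lemma A.1 gives
$$N(\ell)\le\tfrac1k\#\{i:U_{iu}\le1/t,\ U_{iv}\le2\ell/t\}+o_{\mathsf P}(1).$$
The first term on the right has variance at most $1/k$, and its mean is the quantity in (3). Together with (7), this shows $\hat\Omega\to\Omega$ in probability.

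By Proposition 2.3, (6) holds with probability tending to one. In each of the finitely many causal orders, the leading principal minors of $\Omega$ are positive. Its factorization is therefore unique, and the factors depend continuously on the matrix near $\Omega$. Thus $\hat Z\to Z$ in probability, and rounding recovers $Z$.

*Part (b).* Let $q_v(t)$ be the $(1-1/t)$-quantile of $X_v$, so that $q_v(t)\sim s_v^{1/\alpha}b(t)$. Put $\tau=t/(2\ell(t))$. By Proposition 2.3, (3) is equivalent to
$$\liminf_{t\to\infty}\,t\,\mathsf P\big(X_u>q_u(t),\ X_v<q_v(\tau)\big)\ge\sum_{w\notin\mathrm{An}(v)}\lambda_{uw}.\tag{8}$$

Fix $\delta>0$ and let $D_w=\{\zeta_w>\delta b(t)\}$. Then $t\,\mathsf P(D_w)\to\delta^{-\alpha}$, and $t\,\mathsf P(D_w\cap D_{w'})\to0$ for $w\ne w'$. Given $D_w$, the pair $(\boldsymbol\zeta/b(t),\boldsymbol\theta)$ converges weakly to $(\boldsymbol\eta,\boldsymbol\theta)$ given $\eta_w>\delta$. Iterate condition (i) along the DAG, and apply the extended continuous mapping theorem for each fixed $\boldsymbol\theta$. This gives
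$$\liminf_{t\to\infty}\,t\,\mathsf P\big(X_u>q_u(t),\ D_w\big)\ge\mu\big(Y_u>s_u^{1/\alpha},\ \eta_w>\delta\big).$$
The right side increases to $\lambda_{uw}$ as $\delta\downarrow0$. Hence (8) follows once we show
$$t\,\mathsf P\big(X_v\ge q_v(\tau),\ D_w\big)\to0\qquad\text{for }w\notin\mathrm{An}(v).\tag{9}$$

Iterating (ii) gives $X_v\le C(\boldsymbol\theta)\max_{j\in\mathrm{An}(v)}\zeta_j$ with $C$ finite. Fix $H>0$. For a sufficiently small $c>0$ and all large $t$, both $q_v(\tau)/H$ and $\delta b(t)$ exceed $b(c\tau)$. Since $\boldsymbol\theta$ is independent of $\boldsymbol\zeta$, the quantity in (9) is at most
$$\mathsf P(C(\boldsymbol\theta)>H)\,t\,\mathsf P(D_w)+\frac{2d\,\ell(t)}{c}\,\chi(c\tau).$$
Eventually $c\tau\ge\sqrt t$, so the second term is $O(r(\sqrt t)^{1/2})$. Letting $t\to\infty$ and then $H\to\infty$ proves (9).

*Part (c).* Consider
$$T_{uv}=\ell(1-\hat\omega_{uv})=\frac1k\sum_{i:\,R_{iu}\le k}\min(R_{iv}/k,\ell).$$
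If $u\notin\mathrm{An}(v)$, then $T_{uv}\ge c(1-N(c))$ for every fixed $c$ and large $n$. By (7) and $\omega_{uv}<1$, we get $T_{uv}\to\infty$ in probability.

Now let $u\in\mathrm{an}(v)$, and fix $0<c<c_{uv}$. Choose $H$ such that $q_v(t/H)<c\,q_u(t/2)$ for large $t$. The event $\{U_u\le2/t,\ U_v>H/t\}$ a.s. implies $X_u+X_v>q_u(t/2)$ and $W>1/(1+c)$. Assumption 3 gives $J\subset[0,1/(1+c_{uv})]$. By $\mathcal{SO}(\rho)$, the event therefore has probability $O(t^{-1-\rho})$.

With probability tending to one, $R_{iu}\le k$ implies $U_{iu}\le2/t$, and $U_{iv}\le H/t$ implies $R_{iv}\le2Hk$. Markov's inequality gives
$$T_{uv}\le2H+O_{\mathsf P}(t^{-\rho}\log t)=O_{\mathsf P}(1).$$
Thus (6) holds with probability tending to one. ∎

### A.6. Proof of Theorem 3.3

Let $\mathcal E$ be the set of nonincreasing, left-continuous step functions $\varepsilon:[0,\infty)\to(0,1/2]$ whose jumps occur at positive integers.

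**Lemma A.2.** *Let $(P_\varepsilon)_{\varepsilon\in\mathcal E}$ be probability laws such that $\|P_\varepsilon-P_{\varepsilon'}\|_{\mathrm{TV}}\le2/T$ whenever $\varepsilon=\varepsilon'$ on $[0,T]$ and $T\ge2$. Let $\varphi_n$ be $[0,1]$-valued statistics with $P_\varepsilon^n\varphi_n\to1$ for every eventually constant $\varepsilon$. Then there is a rate $r_0$ with the following property. For every rate $r\ne O(r_0)$, some $\varepsilon\in\mathcal E$ satisfies $\varepsilon\le r$ and $\limsup_nP_\varepsilon^n\varphi_n=1$.*

*Proof.* For $q\ge2$, let $\mathcal E_q$ be the finite set of $\varepsilon\in\mathcal E$ with values in $\{1/2,\dots,1/q\}$ and jumps in $\{1,\dots,q\}$. Choose integers $n_2<n_3<\cdots$ such that
$$P_\varepsilon^{n_q}\varphi_{n_q}\ge1-1/q\qquad\text{for all }\varepsilon\in\mathcal E_q.$$
Put $T_q=qn_q$. Let $r_0=1$ on $[0,T_2)$ and $r_0=1/q$ on $[T_q,T_{q+1})$.

If $r\ne O(r_0)$, monotonicity gives $r(T_q)\ge1/q$ for infinitely many $q$. Among these, select $q_1,q_2,\dots$ with $q_{j+1}>T_{q_j}$. Let $\varepsilon=1/q_1$ on $[0,T_{q_1}]$ and $\varepsilon=1/q_j$ on $(T_{q_{j-1}},T_{q_j}]$. Then $\varepsilon\le r$.

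For $q=q_j$, the function $\max(\varepsilon,1/q)$ belongs to $\mathcal E_q$ and agrees with $\varepsilon$ on $[0,T_q]$. Therefore
$$P_\varepsilon^{n_q}\varphi_{n_q}\ge1-1/q-2n_q/T_q=1-3/q.\qquad∎$$

We now prove the theorem. Theorem 3.2 with $\ell(t)=\min\{\log t,\ r_0(\sqrt t)^{-1/2}\}$ shows that (a) implies (b). Clearly (b) implies (c).

Assume (c). From here on, $\Pi$ is a random variable with $\mathsf P(\Pi>x)=2/x$ for $x\ge2$, and $\xi$ is an independent uniform variable on $(0,1)$. Let $P_\varepsilon$ be the law of $\mathbf X$ when, given $\Pi$ and $\xi$,
$$\mathbf X=\begin{cases}(\Pi,\Pi)&\text{with probability }(1-\varepsilon(\Pi))/2,\\(\Pi,\xi)&\text{with probability }\varepsilon(\Pi)/2,\\(\varepsilon(\Pi)\Pi,\Pi)&\text{with probability }1/2.\end{cases}$$
The margins are continuous. Coupling on $\{\Pi\le T\}$ gives the total variation bound of Lemma A.2. We give two representations of $P_\varepsilon$, both with $\alpha=1$ and $b(t)=t$. In each, conditions (i) and (ii) of Definition 3.1 hold with bounded $C_v$, so (iii) follows from [2, Theorem 2.5].

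*Case 1: $\varepsilon(t)\to0$.* Let $\boldsymbol\zeta$ equal $(\Pi,\xi)$ or $(\varepsilon(\Pi)\Pi,\Pi)$, each with probability $1/2$. For $t\geq2$, the inequality $\varepsilon(\Pi)\Pi>t$ implies $\Pi>t/\varepsilon(t)$. Hence $t\,\mathsf P(\zeta_v>t)\to1$ and $\chi(t)\le\varepsilon(t)$. The system
$$X_1=\zeta_1,\qquad X_2=\max\big(\zeta_2,\ X_1\mathbf 1_{\{\theta_2>\varepsilon(X_1)\}}\big)$$
has law $P_\varepsilon$. Condition (i) holds with $f_2(y,\eta,\theta)=\max(\eta,y\mathbf 1_{\{\theta>0\}})$. The limit is $Y_1=\eta_1$, $Y_2=Y_1+\eta_2$. It satisfies Assumptions 1–3, with direction $1\to2$.

*Case 2: $\varepsilon(t)=\kappa$ for all large $t$.* Let $\boldsymbol\zeta$ have the law of
$$\big(X_1\mathbf 1_{\{X_2<1\}}/\kappa,\ X_2/(2-\kappa)\big)\qquad\text{under }P_\varepsilon.$$
Then $\mathsf P(\zeta_v>t)=1/t$ and $\chi(t)=0$ for large $t$. Set $B(x,\theta)=1$ if $\theta\le(1-\varepsilon(x))/(2-\varepsilon(x))$, and $B(x,\theta)=\varepsilon(x)$ otherwise. The system
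$$X_2=(2-\kappa)\zeta_2,\qquad X_1=\kappa\zeta_1+\mathbf 1_{\{X_2\ge1\}}X_2\,B(X_2,\theta_1)$$
has law $P_\varepsilon$. Its limit is $Y_2=(2-\kappa)\eta_2$, $Y_1=\kappa\eta_1+B(\infty,\theta_1)Y_2$, where $B(\infty,\theta_1)\ge\kappa$. It satisfies Assumptions 1–3, with direction $2\to1$.

All laws in Case 2 belong to $\mathcal P(\mathcal R)$. So Lemma A.2 applies when $\varphi_n$ is the probability, given the data, that the estimator in (c) places node 2 first. Suppose some $r\in\mathcal R$ were not $O(r_0)$. The lemma would give a law in Case 1 with $\chi=O(r)$ under which the error probability has upper limit one. This contradicts (c), so (a) holds. ∎

### A.7. Proof of Theorem 3.4

We work on the standard scale. Let $1\le H\le t$ and $\mathbf x\in(0,H]^I$. Assumption 4 at level $t/H$, together with homogeneity, gives
$$\big|t\,\mathsf P(U_v\le x_v/t,\ v\in I)-\Lambda(y_v\ge1/x_v,\ v\in I)\big|\le CH^{1+\gamma}t^{-\gamma}.\tag{10}$$
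Taking $H=2\log t$ proves (3). By Theorem 3.2(a), we may assume that $A=\mathrm{an}(v)$ in the definition of $\hat E_v$.

The rounding map partitions $[0,\infty)^V$ into at most $(M^2+1)^d$ cells. Consider any cell other than the one containing the origin. Its indicator is a signed sum of at most $2^d$ indicators of sets $\{y_w\ge1/x_w,\ w\in I\}$, with $I\ne\emptyset$ and $x_w\le M$. By Lemma A.1 and (10), the sum over these cells of
$$\big|\,k^{-1}\#\{i:\hat{\mathbf Y}_i\in\text{cell}\}-\Lambda(\text{cell})\,\big|$$
is $O_{\mathsf P}\big(M^{2d+1+\gamma}(k^{-1/2}+t^{-\gamma})\big)$. This is $o_{\mathsf P}(1/M)$ by the choice of $M$.

Let $\nu$ be the restriction of $\Lambda$ to $\{\|\mathbf y_A\|\ge1\}$. This set is a union of cells and has mass at most $d$. Define
$$E(B)=\int_0^1\inf_f\int\big(e^{-zy_v}-f(\mathbf y_B)\big)^2\,d\nu\,dz,$$
and define $E_M(B)$ in the same way with $f([\mathbf y_B])$ in place of $f(\mathbf y_B)$. All the squared errors are at most one. Replacing $[y_v]$ by $y_v$ changes them by at most $2/M+\mathbf 1_{\{y_v>M\}}$, and $\Lambda(y_v>M)=1/M$. Consequently,
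$$\hat E_v(B)=E_M(B)+O_{\mathsf P}(1/M),\qquad E_M(B)\ge E(B)\ge E(A).\tag{11}$$

By (F2), the optimal predictor in $E(A)$ is $m_z(\mathbf y)=\mathsf E\exp(-zh_v(\mathbf y_{\mathrm{pa}(v)},\theta_v))$. Apply Assumption 5 to $f(x)=e^{-zHx}/H$, with $H\geq1$, and use homogeneity. For parent vectors of norm at most $H$, this gives
$$|m_z(\mathbf y)-m_z(\mathbf y')|\le CH\|\mathbf y-\mathbf y'\|^\beta.$$
If $\mathrm{pa}(v)\subset B$, then $m_z([\mathbf y])$ is an admissible predictor in $E_M(B)$. Take $H=M^{\beta/2}$ and use $\Lambda(\|\mathbf y\|>H)\le d/H$. Orthogonality of the regression residual gives
$$E_M(B)\le E(A)+dCHM^{-\beta}+d/H=E(A)+O(M^{-\beta/2}).\tag{12}$$

If $u\in A\setminus\mathrm{pa}(v)$, then (11) and (12) give
$$\hat E_v(A\setminus\{u\})-\hat E_v(A)\le O_{\mathsf P}(M^{-\beta/2}).$$
So $u\to v$ is excluded with probability tending to one.

If $u\to v\in\mathcal G^*$, the same relations bound the difference below by $E(A\setminus\{u\})-E(A)-o_{\mathsf P}(1)$. Suppose $E(A\setminus\{u\})=E(A)$. Then the conditional laws of $y_v$ given $\mathbf y_A$ and given $\mathbf y_{A\setminus\{u\}}$ have the same Laplace transform on $(0,1)$, $\nu$-a.e. They therefore coincide, contradicting Proposition 2.4(a). So the lower bound converges to a positive constant, and $u\to v$ is included with probability tending to one. ∎

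### A.8. Proof of Theorem 3.5

In parts (a) and (b) we apply Lemma A.2 with $r=\sqrt{r_0}$. It shows that a statement that is consistently accepted for all eventually constant $\varepsilon$ cannot be consistently rejected for all $\varepsilon$ tending to zero.

*Part (a).* Let $\mathbf X$ equal $(\xi,\Pi)$ or $(\Pi,\varepsilon(\Pi)\Pi)$, each with probability $1/2$. Its exponent measure is the law of $Y_1=\eta_1$, $Y_2=\kappa Y_1+\eta_2$, where $\kappa=\lim_{t\to\infty}\varepsilon(t)$.

If $\varepsilon$ is eventually constant, then $1\in\mathrm{an}(2)$ and Assumptions 1 and 3 hold. All sufficiently large observations have $W\in J=[0,1/(1+\kappa)]$, so $\mathcal{SO}(\rho)$ holds for every $\rho$.

If $\kappa=0$, the DAG has no edge and $J=[0,1]$. Assumption 1 holds, while Assumption 3 and $\mathcal{SO}(\rho)$ are vacuous. Apply Lemma A.2 to the statement $1\in\mathrm{an}(2)$.

*Part (b).* Let $\zeta_1,\zeta_2,\zeta_3$ be independent copies of $\Pi$, and put
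$$X_1=\zeta_1,\qquad X_2=X_1+\zeta_2,\qquad X_3=X_2+\varepsilon(X_1)X_1+\zeta_3.$$
With $b(t)=2t$, the limit is
$$Y_1=\eta_1,\qquad Y_2=Y_1+\eta_2,\qquad Y_3=Y_2+\kappa Y_1+\eta_3.$$
It satisfies Assumptions 1, 2 and 5. If $\kappa=0$, it is an eSCM on the chain $1\to2\to3$.

If $\kappa>0$, then given $y_2$, both $y_1=0$ and $y_1=y_2$ have positive probability, and they lead to different values of $y_3$. So $1\to3\in\mathcal G^*$ by Proposition 2.4(a). Apply Lemma A.2 to the presence of this edge.

*Part (c).* Let $f,g:[0,1]\to[1/4,3/4]$ be continuous and let $0\le c\le1/16$. Given $\xi$, let $B_1$ and $B_2$ be Bernoulli variables with means $f(\xi)$ and $g(\xi)$ and covariance $c$. Choose one of the vectors
$$\big(1,\ 1+B_1,\ 2+\xi,\ (2+\xi)(1+B_2)\big),\quad(0,1,1,1),\quad(0,0,1,1),\quad(0,0,0,1)$$
with equal probabilities, and multiply it by an independent copy of $\Pi$. Replace the zero coordinates by independent uniform variables on $(0,1)$, and call the result $\mathbf X$. At thresholds above 12, all joint survival functions of $\mathbf X$ equal those of its exponent measure $\Lambda$, with $b(t)=t$. So Assumption 4 holds.

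The measure $\Lambda$ is the law of an eSCM with $a_v=1/2$ and weakly continuous kernels, satisfying Assumptions 1 and 2. The mechanisms are as follows.

- Node 2 multiplies $y_1$ by a copy of $1+B_1$.
- The kernel at node 3 is prescribed in the three directions $(1,1)$, $(1,2)$ and $(0,1)$ of $(y_1,y_2)$. Extend it to all directions by mixing these laws with continuous weights.
- Node 4 uses $h_4=y_3(1+\mathbf 1_{\{\theta_4\le p\}})$. Here $p=\mathsf P(B_2=1\mid\xi,B_1)$ in the directions of the first vector, and $p=0$ when $y_1=0$. Tietze's theorem extends $p$ continuously to all directions.

If $c=0$, the prescribed values of $p$ depend only on $(y_1,y_3)$, so we may take $\mathrm{pa}(4)=\{1,3\}$. If $c>0$, then on $\{y_1\ge1\}$ the variables $y_2$ and $y_4$ are dependent given $(y_1,y_3)$. Hence $2\to4\in\mathcal G^*$.

A copy of $\mathbf X$ can be simulated from $(\xi,B_1,B_2)$ without knowing $(f,g,c)$. An estimator with the stated property would therefore give tests $\varphi_n$, based on $n$ such triples, with
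$$\mathsf E_{f,g,0}\,\varphi_n\to0,\qquad\mathsf E_{f,g,c}\,\varphi_n\to1\quad\text{for }c>0.$$

The sets
$$\{(f,g):\mathsf E_{f,g,0}\,\varphi_n\le1/2\text{ for all }n\ge N\},\qquad N\ge1,$$
are closed in the supremum norm and cover the complete space of admissible pairs. By Baire's theorem, one of them has nonempty interior. We may thus fix $N$, $\delta\in(0,1/4)$ and $(f,g)$ such that all continuous pairs within distance $\delta$ of $(f,g)$ are admissible and lie in the $N$th set.

Take $m$ disjoint closed subintervals of $[0,1]$, each of length $(1-1/m)/m$. Let $\sigma_m$ be a continuous random function, bounded by one in absolute value, that equals an independent fair sign on each interval. Fix $n\ge N$, and sample with parameters $(f+\delta\sigma_m,\ g+\delta\sigma_m,\ 0)$. The expectation of $\varphi_n$ is then at most $1/2$.

As $m\to\infty$, the points $\xi_1,\dots,\xi_n$ fall in distinct intervals with probability tending to one. On this event, average over the signs. Given the $\xi_i$, the Bernoulli pairs are then independent, with means $f(\xi_i)$ and $g(\xi_i)$ and covariance $\delta^2$. Letting $m\to\infty$ yields
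$$\mathsf E_{f,g,\delta^2}\,\varphi_n\le1/2\qquad\text{for every }n\ge N.$$
This contradicts consistency at $c=\delta^2>0$. ∎
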